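# Stable equivalences with arbitrary source, support varieties, and local derived equivalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang showed that a stable equivalence of Morita type with endopermutation source induces Morita equivalences between local blocks. We allow arbitrary sources. If the rank varieties of the bimodule lie in finitely many graphs of linear maps, then the blocks of centralisers of elementary abelian subgroups are derived equivalent, for every prime and every defect group. Those with one simple module are Morita equivalent without this condition. For abelian defect groups and odd $p$ the condition always holds, and we obtain local derived equivalences at all non-trivial subgroups.

## 1. Introduction

We fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. Let $G$ and $H$ be finite groups, and let $b$ and $c$ be blocks of $kG$ and $kH$. Let $M$ be a $(kGb,kHc)$-bimodule inducing a stable equivalence of Morita type. We write $l(A)$ for the number of simple modules of an algebra $A$.

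**Theorem 1.1** (Huang [H1, Theorem 1.2 (a)]). *Suppose that $M$ is indecomposable with endopermutation source, and use it to identify the defect groups and fusion systems of $b$ and $c$. For each non-trivial subgroup $Q$ of the defect group, a slashed module of $M$ induces a Morita equivalence between the local blocks $kC_G(Q)e_Q$ and $kC_H(Q)f_Q$.*

For a general $M$ there is no slash functor, and the defect groups need not be isomorphic [GMR]. We therefore match local blocks by means of rank varieties.

A *vector* of $G$ is an element $y\in k\otimes_{\mathbb F_p}E$, where $E$ is an elementary abelian $p$-subgroup of $G$. Let $E_y$ be the smallest such $E$, and put $C_G(y):=C_G(E_y)$. This is the stabiliser of $y$. Choose $\alpha_y\in J(kE_y)$ lifting $y$ under $J/J^2\cong k\otimes E_y$. A *$b$-vector* is a pair $(y,e)$ such that $y\ne0$ and $(E_y,e)$ is a $b$-subpair. Every non-trivial elementary abelian $b$-subpair arises in this way.

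An operator with zero $p$-th power *acts freely* if all its Jordan blocks have size $p$. We say that a $b$-vector $(y,e)$ *corresponds* to a $c$-vector $(y',f)$ if $m\mapsto\alpha_ym-m\alpha_{y'}$ does not act freely on $eMf$.

For elementary abelian $E\le G$ and $E'\le H$, the *rank variety* of $M$ consists of the pairs $(y,y')\in k\otimes(E\times E')$ for which this operator does not act freely on $M$. We say that $M$ has *linear support* if each rank variety is contained in a finite union of linear subspaces, each meeting $k\otimes E$ and $k\otimes E'$ trivially.

**Theorem 1.2.** *Correspondence is a bijection between the $G$-classes of $b$-vectors and the $H$-classes of $c$-vectors. Let $(y,e)$ correspond to $(y',f)$, and put $A:=kC_G(y)e$ and $B:=kC_H(y')f$.*

(a) *If $M$ has linear support, then $A$ and $B$ are derived equivalent.*

(b) *If $l(A)=1$, then $A$ and $B$ are Morita equivalent, with no condition on $M$.*

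For example, let $P$ and $P'$ be $p$-groups with $kP\cong kP'$. By (b), for each elementary abelian $E\le P$ there is an elementary abelian $E'\le P'$ with $kC_P(E)\cong kC_{P'}(E')$.

The bimodule in Theorem 1.1 has a twisted diagonal vertex. Linear support is a much weaker condition, since it passes to complexes.

**Corollary 1.3.** *Suppose that $M$ is isomorphic, in the stable category of $k(G\times H)$, to a bounded complex of modules with twisted diagonal vertices. For every non-trivial elementary abelian $b$-subpair $(E,e)$, there is a $c$-subpair $(E',f)$ with $E'\cong E$ such that $kC_G(E)e$ and $kC_H(E')f$ are derived equivalent. In particular, this holds whenever such a complex induces a derived equivalence between $kGb$ and $kHc$.*

One cannot replace "derived" by "Morita". This is shown by the splendid equivalence between the principal $2$-blocks of $C_2\times A_4$ and $C_2\times A_5$, with $E=C_2$.

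For abelian defect groups we can drop every hypothesis on $M$ and treat all subgroups. Fix maximal subpairs of $b$ and $c$, with defect groups $D,D'$ and inertial quotients $W,W'$. Let $(Q,e_Q)$ and $(Q',f_{Q'})$ denote the subpairs they contain.

**Theorem 1.4.** *Suppose that $p$ is odd and $D$ is abelian. Then $D'$ is abelian, and there is an isomorphism $\theta:W\to W'$ with the following properties.*

(a) *For each $1\ne Q\le D$ there is $1\neq Q'\le D'$ with $C_{W'}(Q')=\theta(C_W(Q))$.*

(b) *For all such $Q$ and $Q'$, the algebras $kC_G(Q)e_Q$ and $kC_H(Q')f_{Q'}$ are derived equivalent.*

The existence of the equivalences in Theorem 1.1 goes back to Puig [Pu, 7.7.4]; see also Puig and Zhou [PZ]. The later papers [H2, H3, H4] retain the endopermutation hypothesis. Rickard [R3] and Puig [Pu] obtain local derived equivalences from splendid and basic Rickard complexes. Those complexes must be invertible in the homotopy category, which Corollary 1.3 does not require.

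I do not know whether Theorem 1.2 (a) holds for every $M$. Also, unlike [H1], this paper does not treat normalisers, and for non-abelian defect groups it treats only elementary abelian subgroups.

The proofs rest on the following rigidity theorem. For a block algebra $A$, let $\mathcal V(A)$ be the affine variety of $HH^*(A)$ modulo nilpotents.

**Theorem 1.5.** *Let $A$ be a block algebra with a $\mathbb Z$-grading such that the associated action of $k^\times$ on $\mathcal V(A)$ is trivial. Write $1=\sum\varepsilon_i$ with orthogonal primitive idempotents of degree $0$. Then there are integers $d_i$ such that $\varepsilon_iA\varepsilon_j$ is concentrated in degree $d_i-d_j$.*

Section 2 develops a substitute for slash functors. Theorem 1.5 is proved in §3, and the other results in §§4 and 5.

## 2. Preliminaries

Modules are finite-dimensional right modules unless stated otherwise. In this section $A$ and $B$ are arbitrary block algebras. We use [L3] for block theory and [B1] for varieties of modules.

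### 2.1. Projective modules with a nilpotent operator

Let $\Lambda:=k[x]/(x^p)$. The element $x$ acts on tensor products by $x\otimes1+1\otimes x$, and on homomorphisms by $\partial\phi:=x\phi-\phi x$. For a $\Lambda$-module $N$, put
$$\mathrm{Br}(N):=\ker x/x^{p-1}N.$$
Call $N$ a *permutation module* if it is a sum of trivial and free modules. In that case
$$\ker x\cap xN=x^{p-1}N,\qquad \mathrm{Br}(N)\cong\ker x^{p-1}/xN.\tag{2.1}$$

Let $\mathcal P(A)$ be the thick subcategory of the stable category of $\Lambda\otimes A$ formed by the modules which are projective over $A$. Its objects are pairs $U=(P,x)$, and
$$\underline{\mathrm{Hom}}(U,L)=\mathrm{Br}(\mathrm{Hom}_A(U,L)).$$
This is an instance of Khovanov's hopfological algebra [Kh]. A *component* of $\mathcal P(A)$ is an indecomposable triangulated direct factor.

For $\lambda\in k^\times$, and for $a\in Z(A)$ with $a^p=0$, we have self-equivalences
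$$\sigma_\lambda(P,x):=(P,\lambda x),\qquad\tau_a(P,x):=(P,x+a).$$
Neither changes the stable endomorphism algebra of an object.

### 2.2. Varieties and induction

Let $t\in HH^*(\Lambda)$ be the periodicity class, of degree $2$ for odd $p$ and degree $1$ for $p=2$. It acts invertibly on $\mathcal P(A)$. After division by powers of $t$, Hochschild classes of $A$ (of even degree if $p$ is odd) act as natural endomorphisms. Hence
$$\mathcal P(A)=\bigoplus_{v\in\mathcal V(A)}\mathcal P_v(A).$$
Here $\mathcal P_v(A)$ consists of the modules supported on the line through $(1,v)$ in $\mathcal V(\Lambda\otimes A)=\mathbb A^1\times\mathcal V(A)$. It is non-zero, since every line is the support of a module [EHSST].

We say that $v$ *occurs* in $U$ if the $v$-part of $U$ is non-zero. We write $\mathrm{pr}$ for the projection onto $\mathcal P_0(A)$. Define scaling on $\mathcal V(A)$ by $\zeta(\lambda v)=\lambda^{pn/2}\zeta(v)$ for $\zeta$ of degree $n$. Then $\sigma_\lambda\mathcal P_v(A)=\mathcal P_{\lambda v}(A)$.

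**Lemma 2.1.** *There is an automorphism $g_a$ of $\mathcal V(A)$ with $\tau_a\mathcal P_v(A)=\mathcal P_{g_av}(A)$. For homogeneous $\zeta$, the function $\zeta\circ g_a-\zeta$ is a sum of terms of smaller degree.*

*Proof.* The automorphism $x\mapsto x+a$ of $\Lambda\otimes A$ induces a homogeneous automorphism of $\mathbb A^1\times\mathcal V(A)$ of order dividing $p$. It fixes the isomorphism class of each module induced from $A$, so it preserves every line in $t=0$. Since $k^\times$ has no $p$-torsion, it fixes these lines pointwise and fixes $t$. Thus it sends $\zeta$ to $\zeta$ plus a multiple of $t$. Now set $t=1$. $\square$

We apply the theorems of Quillen, Carlson and Avrunin–Scott [B1, Chapter 5] to $C_p\times G$. The $G$-classes $[y]$ of vectors are the points of the cohomology variety $\mathcal V_G$. The maps $k\otimes E\to\mathcal V_G$ and $\mathcal V(kGb)\to\mathcal V_G$ are finite and commute with scaling. There is a decomposition $\mathcal P(kG)=\bigoplus\mathcal P_{[y]}(kG)$, and
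$$[y]\text{ occurs in }U\iff x-\alpha_y\text{ does not act freely on }U.\tag{2.2}$$
Freeness does not depend on the chosen lift $\alpha_y$.

The next lemma is a form of Benson's induction theorem [B2].

**Lemma 2.2.** (i) *The category $\mathcal P_0(A)$ is a component. It is generated as a thick subcategory by $(A,0)$.*

(ii) *Let $y$ be a vector of $G$ and let $C:=C_G(y)$. Then*
$$I_y:=\mathrm{Ind}_C^G\circ\tau_{\alpha_y}:\mathcal P_0(kC)\longrightarrow\mathcal P_{[y]}(kG)$$
*is an equivalence with inverse $\mathrm{pr}\circ\tau_{-\alpha_y}\circ\mathrm{Res}$. It identifies the action of $z\in Z(kG)$ with that of $\mathrm{br}_{E_y}(z)$. The same holds for $z\in(kG)^{E_y}$ acting on $I_y(kC,0)=(kG,\alpha_y)$.*

*Proof.* (i) Let $A$ be a block algebra of $G$ and let $L\in\mathcal P_0(A)$. Choose homogeneous parameters of $H^*(G,k)$ acting as zero on $L$. The tensor product $Y$ of their cones is a perfect complex, and $L$ is a summand of $L\otimes Y$. Since $L\otimes kG$ is filtered by copies of $(kG,0)$, generation follows. The algebra $\underline{\mathrm{End}}(A,0)=A$ is indecomposable, so $\mathcal P_0(A)$ is a component.

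(ii) By (2.2), $\tau_{\alpha_y}$ maps $\mathcal P_0(kC)$ onto $\mathcal P_{[y]}(kC)$. For $L$ in the latter category, the Mackey formula writes $\mathrm{Res}\,\mathrm{Ind}\,L$ as $L$ plus terms indexed by elements $g\notin C$. Only $C$-conjugates of $y^g\ne y$ can occur in such a term. Hence induction is fully faithful. Its right adjoint kills no non-zero object of $\mathcal P_{[y]}(kG)$, by (2.2), so it is an equivalence. The $(L,L)$-entry of $z$ in the Mackey decomposition is $\mathrm{br}_{E_y}(z)$. $\square$

Consequently the components of $\mathcal P(kGb)$ other than $\mathcal P_0(kGb)$ are the categories $I_y\mathcal P_0(kC_G(y)e)$, one for each class of $b$-vectors.

### 2.3. Families

Let $R:=k[[s]]$, and let $K$ be an algebraic closure of $k((s))$ with its valuation. A *family* is a pair $(P[[s]],x)$, where $P$ is a projective $A$-module, $x\in\mathrm{End}_A(P)[[s]]$ and $x^p=0$. It has a special fibre over $k$ and a generic fibre over $K$. A $K$-point is *integral* if its coordinates have non-negative valuation, and *small* if in addition it reduces to $0$.

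We use two elementary facts about an operator $x_0+s^mw+\cdots$, with $\partial=\mathrm{ad}\,x_0$. If its $p$-th power vanishes, then $\partial^{p-1}w=0$. Conjugation by $1+s^mh$ replaces $w$ by $w-\partial h$.

**Lemma 2.3.** (i) *A point occurring in the generic fibre of a family is integral, and reduces to a point occurring in the special fibre.*

(ii) *Write the special fibre as $L\oplus L'$, where $L\in\mathcal P_0(A)$ has no projective summand and $0$ does not occur in $L'$. This decomposition lifts to the family. We again write $\mathrm{pr}$ for passage to the first summand.*

(iii) *A map of $\Lambda\otimes R$-lattices which is a stable isomorphism modulo $s$ induces isomorphisms on $\mathrm{Br}$, both over $R$ and over $K$.*

*Proof.* (i) Let $\zeta$ vanish at the finitely many points of the special fibre. Its action is represented by an endomorphism of the family. A power of this endomorphism is stably equal to $sw$, for another endomorphism $w$. The eigenvalues of $w$ are integral, so $\zeta$ has positive valuation at each point of the generic fibre. This holds for all such $\zeta$, which proves (i).

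(ii) The $\Lambda$-modules $\mathrm{Hom}_A(L,L')$ and $\mathrm{Hom}_A(L',L)$ are free. If $x$ is block diagonal modulo $s^m$, its off-diagonal coefficient of $s^m$ is killed by $\partial^{p-1}$. It therefore lies in the image of $\partial$ and can be removed by conjugation.

(iii) Add a free module to the source to make the map surjective. The kernel is free modulo $s$, hence free. It splits off because $\Lambda\otimes R$ is a symmetric $R$-algebra. $\square$

### 2.4. Graded objects and tilting complexes

A *grading* of $(P,x)\in\mathcal P(B)$ is a decomposition $P=\bigoplus P_i$ into $B$-modules with $xP_i\subseteq P_{i+1}$. A graded object lies in $\mathcal P_0(B)$, since it is filtered by the objects $(P_i,0)$.

**Lemma 2.4.** *Let $U=(P,x)$. Suppose that $\mathcal E:=\mathrm{End}_B(P)$ is a permutation module, that $Z(B)$ maps onto the centre of $\mathrm{Br}(\mathcal E)$, and that $x$ is zero in $\mathrm{Br}(\mathcal E)$. Then $U$ has a grading.*

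*Proof.* We first show that $(1+s)x$ is conjugate to $x$ under $1+s\mathcal E[[s]]$. Suppose that a conjugate $x'=g(1+s)xg^{-1}$ equals $x+s^mw$ modulo $s^{m+1}$. By (2.1), a further conjugation makes $\partial w=0$.

For $\phi\in\ker\partial$, the element $g\phi g^{-1}$ commutes with $x'$. Comparing coefficients of $s^m$ gives $[w,\phi]\in\partial\mathcal E$. By (2.1), $w$ is central in $\mathrm{Br}(\mathcal E)$, so we may assume that $w\in Z(B)$.

Now $\mathrm{ad}\,x'\equiv\partial$ modulo $s^{m+1}$. By hypothesis, $x'=(\mathrm{ad}\,x')^{p-1}h$ for some $h\in\mathcal E[[s]]$. The coefficient of $s^m$ gives $w\in\partial^{p-1}\mathcal E$, so $w$ can be removed. This proves the claim.

It follows that the algebraic group $\{(g,\lambda):gxg^{-1}=\lambda x\}$ maps onto $k^\times$. A suitable one-parameter subgroup gives a decomposition of $P$ in which $x$ has degree $n>0$. Replace each degree $i$ by $\lfloor i/n\rfloor$. $\square$

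**Lemma 2.5.** *Let $U$ be a graded object generating $\mathcal P_0(B)$. Suppose that $\mathrm{End}_B(U)$ is a permutation module, and that $\underline{\mathrm{End}}(U)$ is an indecomposable algebra concentrated in degree $0$. Then $\underline{\mathrm{End}}(U)$ is isomorphic, as a $Z(B)$-algebra, to the endomorphism algebra of a tilting complex over $B$.*

*Proof.* For a complex $T$, define $\iota T$ as follows. Place $T^{2m}$ in degree $pm$, and $T^{2m+1}$ in each of the degrees $pm+1,\dots,pm+p-1$. Let $x$ act by the differentials, and by identity maps between repeated terms.

This functor is exact and sends contractible complexes of projectives to projective objects. It induces a triangulated functor from $K^b(\mathrm{proj}\,B)$ to the graded stable category. It is fully faithful, as one checks on the objects $B[n]$. The degree shift by $p$ is an even suspension.

Consider the kernel $\Theta$ of
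$$U\oplus(\Lambda\otimes U)\longrightarrow U,\qquad (u,x^i\otimes u')\longmapsto xu-x^iu',$$
where $x$ acts on $\Lambda\otimes U$ through the first factor only. It is the direct sum of the images of the maps
$$h_0(u)=(u,1\otimes xu),\qquad h_i(u)=(x^{i-1}u,x^i\otimes u)\quad(1\le i\le p-1).$$
These satisfy
$$xh_0=h_1x,\qquad xh_i=h_{i+1}\ \ (1\le i\le p-2),\qquad xh_{p-1}=h_0x^{p-1}.$$
Sorting degrees modulo $p$, we see that $\Theta$ is a sum of degree shifts of objects $\iota T$.

The endomorphism $x$ of $U$ has degree $1$, so it is stably zero. Therefore $\Theta\to U$ splits. Each indecomposable summand of $U$ is thus a degree shift $(\iota T_i)\langle j_i\rangle$.

The graded module $\mathrm{Hom}_B(\iota T,\iota T')$ lies in the thick subcategory generated by $k$, which is $\iota K^b(\mathrm{proj}\,k)$. For odd $p$, its trivial summands therefore have degrees divisible by $p$. Our hypothesis on $\underline{\mathrm{End}}(U)$ then forces all the $j_i$ to be congruent modulo $p$. For $p=2$, every degree shift is a suspension. In both cases we may assume that $U\cong\iota T$.

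Since $\mathrm{End}_B(U)$ is stably a trivial module in degree $0$, we get $\mathrm{End}(T)=\underline{\mathrm{End}}(U)$ and $\mathrm{Hom}(T,T[n])=0$ for $n\ne0$.

Finally, let $N$ be any complex of arbitrary $B$-modules. By dévissage in $T$, the module $\mathrm{Hom}_B(\iota T,\iota N)$ is stably a sum of suspensions of $k$, whose multiplicity spaces are the cohomology groups of $\mathrm{Hom}^\bullet_B(T,N)$. If these vanish, then $\mathrm{Hom}_B(L,\iota N)$ is free for all $L$ in the ungraded thick subcategory generated by $U$. Taking $L=(B,0)$ shows that $N$ is acyclic. Hence $T$ is a compact generator, and so a tilting complex. $\square$

## 3. Proof of Theorem 1.5

Let $A=kGb$, and extend the grading to $kG$ by putting the other blocks in degree $0$. We call the resulting internal degrees *weights*. The next proof combines Kaledin's form of the Cartier map [Ka] with a transfer argument modelled on Lannes' description of the cohomology of centralisers [La].

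**Proposition 3.1.** *For any grading of $kG$, if $j$ is a weight of $HH_*(kG)$, then so is $pj$.*

*Proof.* Let $\Pi=\langle\pi\rangle$ have order $p$. Put $S:=G\wr\Pi$ and $S_1:=C_S(\pi)=\Pi\times G$. Let $N:=k[G^p\pi]$, with $S$ acting by conjugation.

Let $\mathcal C$ be the Hochschild complex of $kG^p$ with coefficients in the bimodule $k[G^p\pi]$. Then
$$\mathcal C_n=\big((kG)^{\otimes(n+1)}\big)^{\otimes p},$$
with $\Pi$ permuting the factors. This is the edgewise subdivision of the Hochschild complex of $kG$, so $H_*(\mathcal C)\cong HH_*(kG)$ compatibly with weights. Also $H_*(\Pi,\mathcal C)=H_*(S,N)$.

Let $Y$ be the periodic complete resolution of $k$ over $k\Pi$. Let $\check H$ be the homology of the direct sum totalisation of $Y\otimes_{k\Pi}\mathcal C$. The $\Pi$-fixed elements of the group basis span a subcomplex of $\mathcal C$ isomorphic to the Hochschild complex of $kG$. The quotient has free terms. Hence
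$$\check H\cong\hat H_*(\Pi,k)\otimes HH_*(kG).\tag{3.1}$$

To find the weights of $\check H$, filter by $n$. The map $u\mapsto u^{\otimes p}$ identifies $E^1_n$ with $\hat H_*(\Pi,k)\otimes(kG)^{\otimes(n+1)}$, semilinearly, and it multiplies weights by $p$. Comparison with the fixed subcomplex shows that $d^1$ is the Hochschild differential and that all later differentials vanish. So $pj$ is a weight of $\check H$.

The truncations $Y\to Y_{\ge-2r}$ give weight-preserving maps $\check H\to H_*(\Pi,\mathcal C)$. We claim that every $0\ne\xi\in\check H$ has non-zero image for some $r$. This suffices, since the weight $pj$ part of $\mathcal C$ then cannot be acyclic.

By (3.1), the image of $\xi$ is the corestriction of its truncation
$$\xi_r\in H_*(\Pi,k)\otimes HH_*(kG)\subseteq H_*(S_1,N).$$
We have $\nu\cap\xi_{r+1}=\xi_r$, where $\nu\in H^2(\Pi,k)$ is the periodicity class. Let $\mathfrak p\subset H^{\rm ev}(S_1,k)$ be generated by the classes of $G$ of positive even degree. A fixed power $\mathfrak p^m$ kills all the $\xi_r$. Choose $r$ and $\eta\in H^*(S_1,N^*)$ with $\langle\eta,\xi_r\rangle\ne0$.

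If $g\notin S_1$ and $\pi^g\in S_1$, then $\pi^g$ and $\pi$ define different lines of $\mathcal V_{S_1}$. Choose a homogeneous class $\omega$ of positive degree which vanishes on all these other lines and agrees with $\nu^n$ on the line of $\pi$.

For each $g\notin S_1$, the class ${}^g\omega$ vanishes on the zero set of $\mathfrak p$ in the variety of $S_1\cap{}^gS_1$. For a large power $q$ of $p$, the Mackey formula therefore gives
$$\mathrm{res}^S_{S_1}\mathrm{tr}^S_{S_1}(\omega^q\eta)\equiv\nu^{nq}\eta\pmod{\mathfrak p^mH^*(S_1,N^*)}.$$
So $\mathrm{tr}(\omega^q\eta)$ pairs non-trivially with the corestriction of $\xi_{r+nq}$. This proves the claim. $\square$

*Proof of Theorem 1.5.* The algebra $HH^*(A)$ is finitely generated, and its homogeneous generators of non-zero weight are nilpotent. So it has finitely many weights.

The indecomposable graded bimodules $A$ and $A^*$ are isomorphic up to a shift. Hence $HH_*(A)$ is dual to $HH^*(A)$ up to that shift, and also has finitely many weights. By Proposition 3.1, its only weight is $0$. Thus $HH^*(A)$ has a single weight, namely the weight $0$ of its identity element.

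Let $\tilde A$ be the corresponding block over the Witt vectors $\mathcal O$ of $k$. Lift the grading of the vector space $A$ to the module $\tilde A$. Suppose that multiplication is homogeneous modulo $p^n$. Its parts of non-zero weight, divided by $p^n$, are Hochschild $2$-cocycles of $A$. They are coboundaries, so a change of basis makes multiplication homogeneous modulo $p^{n+1}$. In the limit, the grading lifts to the algebra $\tilde A$.

Now $HH^1(\mathcal OG)=\bigoplus_g\mathrm{Hom}(C_G(g),\mathcal O)=0$, where $g$ runs over class representatives. Hence the derivation $a\mapsto\deg(a)a$ is inner on $\tilde A$, and so on $A$. Write it as $\mathrm{ad}\,h$ with $h\in A$.

The element $h$ commutes with the $\varepsilon_i$, and $h\varepsilon_i$ is a scalar $\mu_i$ plus a nilpotent element. Thus every degree occurring in $\varepsilon_iA\varepsilon_j$ equals $\mu_i-\mu_j$ in $k$.

Choose a spanning tree in the connected graph whose edges are the non-zero spaces $\varepsilon_iA\varepsilon_j$. Shift the modules $\varepsilon_iA$ so that degree $0$ occurs along each edge of the tree. This does not change the action on $\mathcal V(A)$. For the new grading all the $\mu_i$ agree, so all degrees are divisible by $p$. We may divide the grading by $p$ and repeat the argument indefinitely. Hence all degrees are $0$. $\square$

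## 4. Proofs of Theorem 1.2 and Corollary 1.3

Tensoring with $M$ and with its two-sided adjoint $M^*$ preserves the categories $\mathcal P_0$. It therefore preserves their complements. Objects of these complements are free over $\Lambda$, so tensoring with a projective bimodule kills them. Thus $M$ induces an equivalence between the complements, and a bijection between their components.

Let $(y,e)$ be a $b$-vector and $(y',f)$ a $c$-vector. Put $C:=C_G(y)$, $C':=C_H(y')$, $A:=kCe$ and $B:=kC'f$. Let
$$X:=eMf,\qquad x(m):=\alpha_ym-m\alpha_{y'}.$$
By Lemma 2.2, the functor between the two components is
$$F:=\mathrm{pr}(-\otimes_AX):\mathcal P_0(A)\to\mathcal P_0(B).$$
By (2.2), it is non-zero exactly when $X$ is not free over $\Lambda$. This proves the first assertion of Theorem 1.2.

Assume from now on that the two vectors correspond. Then $F$ is an equivalence with inverse $F':=\mathrm{pr}\,\mathrm{Hom}_B(X,-)$. This remains true over every algebraically closed extension of $k$. Both functors induce stable isomorphisms on the $\Lambda$-modules of homomorphisms. Put
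$$U=(P,x):=F(A,0),$$
chosen without projective summands. Then $\mathrm{End}_B(U)$ is a permutation module and $\underline{\mathrm{End}}(U)=A$.

By Lemma 2.3 (ii), we can apply $F$ and $F'$ to families with special fibre in $\mathcal P_0$. By Lemma 2.3 (iii), they preserve the stable endomorphism algebras of such families and of their generic fibres.

If the generic fibre also lies in $\mathcal P_0$, then $F$ and $F'$ commute with passage to it. Indeed, by Lemma 2.2 (i), only $k$-points occur after applying $-\otimes_AX$ or $\mathrm{Hom}_B(X,-)$ to that fibre, and Lemma 2.3 (i) applies.

**Lemma 4.1.** *We have $l(A)=l(B)$. If this number is $1$, then the number of indecomposable summands of the $B$-module $P$ is prime to $p$.*

*Proof.* For an object $(Q,d)$, let $\kappa(Q,d)$ be the class of $Q$ in $K_0/pK_0$. This is a stable invariant.

For $(Q,d)\in\mathcal P_0(A)$, consider the families $(Q[[s]],sd)$ and $(Q[[s]],(1+s)d)$. Their generic fibres are conjugate under a $k$-automorphism of $K$. Hence $\kappa F(Q,d)=\kappa F(Q,0)$.

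So $\kappa F$ factors through a linear map $K_0(A)/p\to K_0(B)/p$, which is surjective because $F$ is an equivalence. By symmetry it is bijective. Both assertions follow. $\square$

Suppose that $\tau_{a'}\sigma_\lambda U\in\mathcal P_0(B)$ and that we have an isomorphism
$$F'(\tau_{a'}\sigma_\lambda U)\cong(A,a),\tag{4.1}$$
where $a\in Z(A)$ and $a'\in Z(B)$ have zero $p$-th power. It defines an automorphism
$$\rho:A=\underline{\mathrm{End}}(\tau_{a'}\sigma_\lambda U)\longrightarrow\underline{\mathrm{End}}(A,a)=A.$$

**Proposition 4.2.** *Suppose that $M$ has linear support. There is a closed cone $\Gamma\subseteq\mathcal V(A)\times\mathcal V(B)$, finite over both factors, with the following property. If (4.1) holds with $a=0$ or $a'=0$, then for each $v\in\mathcal V(A)$ there is $v'$ such that*
$$(v,v')\in\Gamma\quad\text{and}\quad(\rho v,v')\in\Gamma.$$
*The same $\Gamma$ works over every algebraically closed extension of $k$.*

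*Proof.* Consider the elementary abelian groups with $E_y\le E\le C$ and $E_{y'}\le E'\le C'$. Among the subspaces in the definition of linear support, take those containing $(y,y')$. Let $\Gamma$ be the preimage in $\mathcal V(A)\times\mathcal V(B)$ of the union of their images in $\mathcal V_C\times\mathcal V_{C'}$. It is a closed cone meeting each axis only at $0$, so it is finite over both factors.

Let $w$ and $w'$ be small points, lying over small vectors $z$ and $z'$. Suppose that $w'$ occurs in $L\otimes_AX$ for some $L\in\mathcal P_w$, or that $w$ occurs in $\mathrm{Hom}_B(X,L')$ for some $L'\in\mathcal P_{w'}$. By Lemma 2.2 and adjunction, $[z']$ occurs in $(kC,\alpha_z)\otimes_{kC}X$.

By (2.2), $(y+z,y'+z')$ lies in a rank variety of $M$. A subspace defined over $k$ containing this point also contains its reduction $(y,y')$, and hence contains $(z,z')$. Therefore
$$(w,w')\in\Gamma.\tag{4.2}$$

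Now choose a non-zero object of $\mathcal P_v(A)$. After taking $p$ copies and adding a projective object, we may write it as $(A^n,d)$. Apply $\tau_{-a}F'\tau_{a'}\sigma_\lambda F$ to the family $(A^n[[s]],sd)$. By (4.1), the result has the form $(A^n[[s]],\lambda s\,d(s))$. Its generic fibre is non-zero, because every step preserves stable endomorphism algebras.

We have $d(0)=\rho(d)$. To see this, note that at each step the special fibre has a permutation endomorphism module. By (2.1), the coefficient of $s$ in the operator defines a stable endomorphism of that fibre. This endomorphism is transported by $F$ and $F'$, unchanged by twists, and multiplied by $\lambda$ under $\sigma_\lambda$.

Trace a point $v_4$ of the last generic fibre back through these steps. By (4.2), there are small points with
$$(sv,v_1)\in\Gamma,\qquad v_2=g_{a'}(\lambda v_1),\qquad(v_3,v_2)\in\Gamma,\qquad v_4=g_{-a}(v_3).$$
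By Lemma 2.3 (i), applied to $(A^n[[s]],d(s))$, the point $(\lambda s)^{-1}v_4$ is integral and reduces to $\rho v$. Since $\Gamma$ is a cone with finite fibres, $v_1=sv'$ for a $k$-point $v'$ with $(v,v')\in\Gamma$.

By Lemma 2.1, for a $k$-point $w$, the coordinates of $s^{-1}g_a(sw)$ are those of $w$ plus terms with negative powers of $s$. So if this point is integral, it equals $w$.

If $a'=0$, then $v_3=\lambda sv''$ for a $k$-point $v''$ with $(v'',v')\in\Gamma$. The last observation gives $v''=\rho v$.

If $a=0$, then $s^{-1}v_3$ is integral. By finiteness of $\Gamma$, so is $s^{-1}v_2$. Hence $v_2=\lambda sv'$, and reduction gives $(\rho v,v')\in\Gamma$. $\square$

Let $\gamma:Z(B)\to Z(A)$ be given by the action of $Z(B)$ on $U$. Let $\gamma':Z(A)\to Z(B)$ be given by the action of $Z(A)$ on $F'(B,0)$.

**Proposition 4.3.** *If $M$ has linear support or $l(A)=1$, then $\gamma\gamma'$ is bijective.*

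*Proof.* The family $F'(P[[s]],(1+s)x)$ has special fibre $(A,0)$, so it has the form $(A[[s]],a)$. The stable endomorphism algebra of its generic fibre has dimension $\dim A$. It is also a quotient of the centraliser of $a$ in $A_K:=K\otimes A$. Hence $a$ is central.

Apply a $k$-automorphism of $K$ sending $1+s$ to $s$. We obtain (4.1) over $K$, with $\lambda=s$ and $a'=0$. Let $\rho\in\mathrm{Aut}(A_K)$ be the associated automorphism.

An element $z\in Z(A)$ acts on the family $F'(P[[s]],sx)$. This action comes from an endomorphism $\sum z_is^i$ of $(P[[s]],sx)$. Each $z_i$ commutes with $x$, and the special fibre gives $z_0=\gamma'(z)$. The generic fibre gives
$$\rho^{-1}(z)=\sum[z_i]s^i,$$
where $[z_i]$ is the class of $z_i$ in $\underline{\mathrm{End}}(U)=A$. Thus the matrix of $\rho^{-1}$ on the centre has entries in $R$ and reduces to $\gamma\gamma'$. It remains to show that its determinant is a unit.

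Suppose first that $M$ has linear support. By Proposition 4.2 over $K$, the automorphism $\rho$ sends $k$-points of $\mathcal V(A)$ to $k$-points. Its action on $\mathcal V(A)$ is therefore defined over $k$. By the Nullstellensatz, some $\rho_0\in\mathrm{Aut}(A)$ has the same action.

So $\rho_0^{-1}\rho$ is a $K$-point of the algebraic group $\mathcal N$ of automorphisms acting trivially on $\mathcal V(A)$. By Theorem 1.5, every one-parameter subgroup $k^\times\to\mathcal N$ acts trivially on $Z(A)$. The determinant on $Z(A)$ therefore has finite image on $\mathcal N$. Hence the determinant of $\rho$ lies in $k^\times$.

Suppose now that $l(A)=1$. Let $\omega_A$ span $Z(A)\cap\mathrm{soc}(A)$, and define $\omega_B$ likewise. By (2.1), a symmetrising form $\mathrm{tr}$ on $\mathrm{End}_B(P)$ induces one on $A$.

Up to a non-zero constant, $\mathrm{tr}(\omega_B\phi)$ is the trace of the image of $\phi$ in the matrix algebra $\mathrm{End}_B(P)/J$. It vanishes for nilpotent $\phi$, and it is non-zero for $\phi=1$ by Lemma 4.1. Hence $\gamma(\omega_B)\in k^\times\omega_A$. The same argument applies to $\gamma'$, so the eigenvalue of $\rho^{-1}$ on $\omega_A$ is a unit.

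After changing $\rho$ by an inner automorphism, we may restrict it to the basic algebra $\bar A$ of $A_K$. This algebra is local and symmetric. Since $[\bar A,\bar A]\subseteq J^2$, we have $\mathrm{soc}^2\bar A\subseteq Z(\bar A)$. Multiplication gives a perfect pairing
$$J/J^2\times\mathrm{soc}^2\bar A/\mathrm{soc}\,\bar A\longrightarrow\mathrm{soc}\,\bar A.\tag{4.3}$$
Hence the eigenvalues of $\rho^{-1}$ on $J/J^2$, and so on $\bar A$, have valuation at most $0$. Those on the centre are also integral, so they are units. $\square$

*Proof of Theorem 1.2.* The class $[x]\in A$ is central and has zero $p$-th power. Put
$$a':=\gamma'(\gamma\gamma')^{-1}([x]),\qquad U':=\tau_{-a'}U.$$
This is defined because $a'^p=0$. Since $\gamma(a')=[x]$ and $\gamma$ is surjective, Lemma 2.4 gives a grading of $U'$. It induces a grading of $A=\underline{\mathrm{End}}(U')$.

The object $U'$ generates the component $\tau_{-a'}\mathcal P_0(B)$. Being graded, it lies in $\mathcal P_0(B)$. So it generates $\mathcal P_0(B)$.

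In case (a), the grading gives isomorphisms $\sigma_\lambda U'\cong U'$, that is,
$$\tau_{(1-\lambda)a'}\sigma_\lambda U\cong U.$$
These are instances of (4.1) with $a=0$, and the resulting automorphisms $\rho$ are those of the grading. By Proposition 4.2, every $k^\times$-orbit on $\mathcal V(A)$ is finite, hence a point. So Theorem 1.5 applies.

In case (b), $Z(A)=\gamma(Z(B))$ lies in degree $0$. By (4.3), so does the basic algebra of $A$. The conclusion of Theorem 1.5 therefore holds here too.

In either case, we can shift the indecomposable graded summands of $U'$ so that $A$ lies in degree $0$. Lemma 2.5 gives a tilting complex $T$ over $B$ with
$$\mathrm{End}(T)\cong A,\quad\text{where }Z(B)\text{ acts through }\gamma.\tag{4.4}$$
By Rickard's theorem [R1], $A$ and $B$ are derived equivalent. Over an algebra with one simple module, every tilting complex is a shifted progenerator. This gives the Morita equivalence in (b). $\square$

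*Proof of Corollary 1.3.* A rank variety of $M$ lies in the union of the rank varieties of the terms of the complex. By the Mackey formula, it lies in a union of spaces $k\otimes S$ with $S$ twisted diagonal. Thus $M$ has linear support.

Choose $y$ with $E_y=E$, and let $(y',f)$ correspond to $(y,e)$. Then $(y,y')\in k\otimes S$ for a twisted diagonal subgroup $S\le E_y\times E_{y'}$. By minimality of $E_y$ and $E_{y'}$, the group $S$ projects onto both. Hence $E_{y'}\cong E$, and Theorem 1.2 (a) applies.

For the last assertion, a two-sided tilting complex is stably isomorphic to a bimodule inducing a stable equivalence of Morita type [R2]. $\square$

## 5. Proof of Theorem 1.4

In this section $p$ is odd and $D\ne1$ is abelian. Put $V:=k\otimes\Omega_1(D)$ and $V':=k\otimes\Omega_1(D')$; the latter will make sense once we know that $D'$ is abelian.

The classes of $b$-vectors correspond to the $W$-orbits on $V\setminus\{0\}$. Write $(y,e_y)$ for the $b$-vector given by $y$. Its local block has defect group $D$ and inertial quotient the stabiliser $W_y$.

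We use the following published results about blocks with abelian defect group.

1. The canonical map $H^*(D,k)^W\to HH^*(kGb)$ is an isomorphism modulo nilpotents [L2]. For a source idempotent $i$, a class and its image act in the same way on the $(kD,kGb)$-bimodule $ikG$ [L1].
2. If $[D,W]$ is cyclic, then $l(kGb)=|W|$ [W2].
3. For $Q=C_D(W)$, the map $z\mapsto\mathrm{br}_Q(z)e_Q$ is an isomorphism $Z(kGb)\cong Z(kC_G(Q)e_Q)$ [W1]. Applying this also in $C_G(Q)$ gives the same assertion for every $Q\le C_D(W)$.

**Proposition 5.1.** *The group $D'$ is abelian. There is a linear isomorphism $\psi:V\to V'$ with $\psi W\psi^{-1}=W'$ such that $(y,e_y)$ corresponds to $(\psi y,f_{\psi y})$ for all $y\ne0$. In particular, $M$ has linear support.*

*Proof.* Choose $y\neq0$ with $W_y=1$. Its local block is nilpotent, hence Morita equivalent to $kD$. By Theorem 1.2 (b), so is a local block of $c$. A block Morita equivalent to a commutative algebra has abelian defect groups [OT]. Stable equivalences of Morita type preserve the order of defect groups, so this local block has defect groups of order $|D|=|D'|$. Thus $D'$ is abelian.

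By (1), $\mathcal V(kGb)=V^{(1)}/W$, where $V^{(1)}$ is the Frobenius twist of $V$. The object $(ikG,\alpha_y)$ is supported at the image of $y$. By Lemma 2.2, it has a non-zero part in the component of $(y,e_y)$. So that component is supported at the image of $y$.

The bimodule $M$ induces an isomorphism of Hochschild cohomology in positive degrees, compatible with its action on the categories $\mathcal P_v$ for $v\ne0$. The correspondence of vectors is therefore given by a homogeneous isomorphism
$$V^{(1)}/W\cong V'^{(1)}/W'.\tag{5.1}$$

We compare the ramification of the two quotient maps. Outside a subset of codimension at least $2$, the corresponding stabilisers $W_y$ and $W'_{y'}$ fix hyperplanes pointwise. Then $[D,W_y]$ and $[D',W'_{y'}]$ are cyclic. For $y\ne0$, Lemma 4.1 and (2) give $|W_y|=|W'_{y'}|$. If $\dim V=1$, homogeneity of (5.1) gives the same equality at $0$. So the ramification indices agree along every divisor.

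Let $Y$ be the normalisation of an irreducible component of the fibre product of $V^{(1)}$ and $V'^{(1)}$ over (5.1). It is a Galois cover of each affine space, of degree prime to $p$. By Abhyankar's lemma and purity of the branch locus, both covers are étale. Affine space has no non-trivial connected étale Galois cover of degree prime to $p$. So (5.1) lifts to an isomorphism $V^{(1)}\cong V'^{(1)}$, which conjugates $W$ to $W'$.

There are only finitely many lifts, so this one commutes with scaling and is linear. Undoing the Frobenius twist gives $\psi$.

Finally, let $(z,z')\ne(0,0)$ lie in a rank variety of $M$. Both entries are non-zero, since $M$ is projective on each side. By (2.2) and Lemma 2.2, some $(z,e)$ corresponds to some $(z',f)$. Hence ${}^gz\in V$ and ${}^hz'=\psi({}^gz)$ for some $(g,h)\in G\times H$. For each $(g,h)$, these conditions define a subspace meeting both factors trivially. $\square$

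To reach subgroups which are not elementary abelian, we apply the preceding results to an auxiliary isomorphism of blocks. The use of a central unit supplied by (3) follows Koshitani and Külshammer [KK].

**Lemma 5.2.** *If $Q\le C_D(W)$, then $kGb$ and $kC_G(Q)e_Q$ are derived equivalent.*

*Proof.* Passing along a composition series of $Q$, we may assume that $Q=Q_0\langle u\rangle$ with $u^p\in Q_0\le Z(G)$. Put $C:=C_G(u)$ and $e:=e_Q$. By (3), there is $\hat u\in Z(kGb)$ mapping to $ue$, and $\hat u^p=u^pb$.

Form a group $\tilde G$ containing $G$ with index $p$ by adjoining a central element $\tilde u$ with $\tilde u^p=u^p$. Let $\langle w_0\rangle$ have order $p$. There is an isomorphism of blocks
$$A:=k(\langle w_0\rangle\times G)b\longrightarrow k\tilde Gb,\qquad w_0b\longmapsto\tilde u\hat u^{-1},\tag{5.2}$$
which is the identity on $kGb$.

The element $w:=\tilde uu^{-1}$ has order $p$ and centraliser $\langle w\rangle\times C$. Put $B:=k(\langle w\rangle\times C)e$ and $a:=\tilde u\hat u^{-1}-b$. Regard $w$ and $w_0$ as vectors, with $\alpha_w=w-1$ and $\alpha_{w_0}=w_0-1$.

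The Brauer map $Z(k\tilde Gb)\to Z(B)$ is surjective and sends $a$ to $(w-1)e$. By Lemmas 2.2 and 2.4, the object $\tau_{-a}I_w(B,0)$ has a grading. Hence $I_w(B,0)\in\tau_a\mathcal P_0(k\tilde Gb)$. This says that $(w_0,b)$ corresponds to $(w,e)$ under (5.2).

By Proposition 5.1 and (4.4), there is a tilting complex $T$ over $B$ with endomorphism algebra $A$. Comparing the actions of the central element $a$, Lemma 2.2 gives $\gamma((w-1)e)=(w_0-1)b$.

Thus $\mathrm{End}^\bullet_B(T)$ is a bounded complex of free $k\langle w\rangle$-modules whose only cohomology is the free module $A$. It follows that $T/T(w-1)$ is a tilting complex over $kCe$ with endomorphism algebra $A/(w_0-1)\cong kGb$. $\square$

*Proof of Theorem 1.4.* Let $\theta$ be conjugation by $\psi$. Let $1\ne Q\le D$ and put $W_0:=C_W(Q)$. By Lemma 5.2, applied in $C_G(Q)$, the local blocks at $Q$ and at $C_D(W_0)$ are derived equivalent. So the derived equivalence class of $kC_G(Q)e_Q$ depends only on $C_W(Q)$. The same holds for $c$.

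For every $W_1\le W$, the group $C_D(W_1)$ is a direct factor of $D$. Hence an element of $W$ centralising $\Omega_1(C_D(W_0))$ centralises $C_D(W_0)$, and so lies in $W_0$. Since $k$ is infinite, there is $0\ne y\in V$ with $W_y=W_0$.

Now $C_W(E_y)=W_0$ and $C_{W'}(E_{\psi y})=\theta(W_0)$, which proves (a). By Proposition 5.1 and Theorem 1.2 (a), the local blocks at $E_y$ and $E_{\psi y}$ are derived equivalent. Together with the first paragraph, this proves (b). $\square$

## References

[B1] D. J. Benson, *Representations and Cohomology II*, Cambridge University Press, 1991.

[B2] D. J. Benson, Cohomology of modules in the principal block of a finite group, New York J. Math. 1 (1994/95).

[EHSST] K. Erdmann, M. Holloway, N. Snashall, Ø. Solberg, R. Taillefer, Support varieties for selfinjective algebras, K-Theory 33 (2004).

[GMR] D. García-Lucas, L. Margolis, Á. del Río, Non-isomorphic 2-groups with isomorphic modular group algebras, J. reine angew. Math. 783 (2022).

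[H1] X. Huang, Stable equivalences with endopermutation source, slash functors, and functorial equivalences, J. Algebra 650 (2024) 335–353.

[H2] X. Huang, On Morita equivalences with endopermutation source and isotypies, arXiv:2405.20268.

[H3] X. Huang, Fusion-stable endosplit $p$-permutation resolutions, arXiv:2609.15971.

[H4] X. Huang, The Broué invariant of a Morita equivalence with an endopermutation source, arXiv:2610.06560.

[Ka] D. Kaledin, Non-commutative Hodge-to-de Rham degeneration via the method of Deligne–Illusie, Pure Appl. Math. Q. 4 (2008).

[Kh] M. Khovanov, Hopfological algebra and categorification at a root of unity: the first steps, J. Knot Theory Ramifications 25 (2016).

[KK] S. Koshitani, B. Külshammer, A splitting theorem for blocks, Osaka J. Math. 33 (1996) 343–346.

[La] J. Lannes, Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe abélien élémentaire, Publ. Math. IHÉS 75 (1992).

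[L1] M. Linckelmann, Transfer in Hochschild cohomology of blocks of finite groups, Algebr. Represent. Theory 2 (1999).

[L2] M. Linckelmann, Hochschild and block cohomology varieties are isomorphic, J. London Math. Soc. 81 (2010).

[L3] M. Linckelmann, *The Block Theory of Finite Group Algebras I, II*, Cambridge University Press, 2018.

[OT] T. Okuyama, Y. Tsushima, Local properties of $p$-block algebras of finite groups, Osaka J. Math. 20 (1983) 33–41.

[Pu] L. Puig, *On the Local Structure of Morita and Rickard Equivalences between Brauer Blocks*, Birkhäuser, 1999.

[PZ] L. Puig, Y. Zhou, A local property of basic Morita equivalences, Math. Z. 256 (2007).

[R1] J. Rickard, Morita theory for derived categories, J. London Math. Soc. 39 (1989).

[R2] J. Rickard, Derived equivalences as derived functors, J. London Math. Soc. 43 (1991).

[R3] J. Rickard, Splendid equivalences: derived categories and permutation modules, Proc. London Math. Soc. 72 (1996).

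[W1] A. Watanabe, Notes on $p$-blocks of characters of finite groups, J. Algebra 136 (1991).

[W2] A. Watanabe, The number of irreducible Brauer characters in a $p$-block of a finite group with cyclic hyperfocal subgroups, J. Algebra 416 (2014).
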